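\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mE}{\mathbf E}
\newcommand{\mI}{\mathbf I}
\newcommand{\aeff}{a^{\rm eff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\sfb}{\mathsf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Gaussian fluctuations and higher order homogenization for parabolic operators random in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

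\begin{document}
\maketitle

\begin{abstract}
We study divergence form parabolic equations with coefficients $a(x/\eps,t/\eps^\alpha)$, where $a$ is a bounded measurable field that is random and stationary in both space and time and has a finite range of dependence. We subtract finitely many deterministic terms from the solution and divide by $\eps^{(d+\alpha)/2}$. The result converges in law to the solution of an SPDE driven by the divergence of a space-time white noise. This holds for every $\alpha>0$, in every dimension $d$ and at any ellipticity contrast. The deterministic terms are constructed to all orders. The theorem extends to rapidly decorrelating coefficients, including functions of Ornstein--Uhlenbeck fields.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{ori}
\partial_t u^\eps=\dv\Big[a\Big(\frac x\eps,\frac t{\eps^\alpha}\Big)\nabla u^\eps\Big]\quad\text{in }\R^d\times(0,\infty),\qquad u^\eps(x,0)=\varphi(x),
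\end{equation}
in the limit $\eps\to0$. The exponent $\alpha>0$ is arbitrary, and the uniformly elliptic matrix $a(z,s)$ is a stationary random field in all its variables.

Such problems homogenize (see \cite{ZKO,Rh}), and the limit solves
\begin{equation}\label{eff}
\partial_t u^0=\dv(\aeff\nabla u^0),\qquad u^0(x,0)=\varphi(x),
\end{equation}
with a constant deterministic matrix $\aeff$. Our aim is to expand $u^\eps-u^0$ up to its first random term and to find the law of that term.

Kleptsyna, Piatnitski and Popier studied this question for coefficients that are periodic in $z$ and random in $s$. They treated $\alpha=2$ in \cite{KPP1}. In \cite{KPP2}, which is our starting point, they treated $\alpha<2$ for smooth coefficients and $\alpha\le1$ for coefficients driven by a diffusion process. The latter model in dimension one is analysed in \cite{KPP3} for all $\alpha\ne2$. In these works one random process drives all the spatial cells. The fluctuations have order $\eps^{\alpha/2}$, the limit noise is finite-dimensional, and the proofs use a hierarchy of periodic cell problems.

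For coefficients that are random in space, fluctuations are well understood in the elliptic case. Optimal variance bounds go back to \cite{GO11}. Gaussian limits and their structure were obtained in \cite{BSW,GM,DGO} for environments with a product structure, and for the corrector under finite range of dependence in \cite{AKM,GO15}.

Less is known for parabolic equations that are random in space and time, and the quantitative results concern $\alpha=2$. Armstrong, Bordas and Mourrat \cite{ABM} proved an algebraic rate with a small exponent under finite range of dependence; see \cite{Lau} for high contrast. Under a space-time spectral gap inequality, Geng and Xu \cite{GX} obtained sharp error estimates and showed that the two-scale expansion of the homogenization commutator is accurate at the scale $\eps^{(d+2)/2}$. They leave the covariance structure and higher order expansions for later work. Gaussian fluctuations are known for random walks in environments that are independent in time \cite{DP}. To our knowledge, no limit law has been published for \eqref{ori} with coefficients that decorrelate in both variables, even for $\alpha=2$.

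Here we prove such a limit theorem for all $\alpha>0$ and $d\ge1$. The fluctuations have order $\eps^{(d+\alpha)/2}$, and the limit noise is white in space and time. We assume no smoothness, symmetry, small contrast or functional inequality. We also expand $\mE u^\eps$ to all orders. This is needed because the number of deterministic terms larger than the fluctuations grows with $d/\alpha$.

The proof treats the Neumann series for $\nabla u^\eps$ term by term, and it uses several known ideas. The series and the symbol of the averaged operator appear in \cite{CF,Bo}, and the cancellation in Lemma \ref{l:mean} is a causal version of one used by Bourgain \cite{Bo}. The passage from a fourth moment of gradients to a variance bound follows \cite{GO11,BSW}. Lemma \ref{l:mom} is an annealed Calder\'on--Zygmund estimate in the spirit of \cite{DO,GX}, although it is proved differently and allows arbitrary dependence on time. Lemma \ref{l:NS} is the symmetrization argument of Nisan and Szegedy \cite{NS}. Effective coefficients that depend on $\eps^{2-\alpha}$ were used in the periodic setting by Geng and Shen \cite{GS}.

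\medskip
The rest of the text has two parts.
\begin{itemize}
\item Section \ref{s:fr} deals with finite range of dependence. It contains the assumptions, the main result (Theorem \ref{t:1}) and its proof. The proof of the fourth moment estimate is postponed to Section \ref{s:mom}.
\item Section \ref{s:dif} extends the result to rapidly decorrelating coefficients, in particular to coefficients driven by a diffusion (Theorem \ref{t:2}).
\end{itemize}

\section{The finite range case}\label{s:fr}

We write $Z=(z,s)$ and $X=(x,t)$, and we take $0<\eps\le1$. Solutions of Cauchy problems are extended by zero to $t<0$. The pairing $\la f,g\ra=\int_{\R^{d+1}}f\cdot g$ is bilinear, and $(p,q)$ are the Fourier variables dual to $(x,t)$. The data satisfy:
\begin{itemize}
\item[\bf a1.] The matrix $a$ is real, and $a e\cdot e\ge\lambda|e|^2$, $|ae|\le\lambda^{-1}|e|$ for all $e\in\R^d$ and some $\lambda>0$.
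\item[\bf a2.] The function $\varphi$ is real and belongs to the Schwartz class $\mathcal S(\R^d)$.
\end{itemize}
The randomness is described by two further conditions:
\begin{itemize}
\item[\bf h1.] Stationarity. We have $a(Z,\omega)=\mathsf a(\tau_Z\omega)$, where $\tau$ is a measurable, measure preserving action of $\R^{d+1}$ on a standard probability space $(\Omega,\mathcal F,\mathbf P)$.
\item[\bf h2.] Unit range of dependence. The restrictions of $a$ to two subsets of $\R^{d+1}$ are independent if the distance between these sets in the maximum norm is at least $1$.
\end{itemize}
Condition {\bf (H)} stands for {\bf a1}, {\bf a2}, {\bf h1} and {\bf h2}. Under {\bf (H)} we take $\mathcal F$ to be generated by $a$, so that $\tau$ is mixing.

\subsection{Homogenized problem and regularized corrector}

One family of cell problems serves for all $\alpha$. For $0<\eta\le1$, let $\chi_\eta$ be the stationary vector field, square integrable together with its gradient, that solves
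\begin{equation}\label{cell}
\eta^2\chi_\eta+\eta^{2-\alpha}\partial_s\chi_\eta=\dv\Xi_\eta,\qquad \Xi_\eta=a(\mI+\nabla\chi_\eta).
\end{equation}
It exists and is unique, see \eqref{cellsol}. With $\square_k=k+[0,1)^{d+1}$, put
$$
\Lambda_\eta^{ijml}=\sum_{k\in\Z^{d+1}}\Cov\Big(\int_{\square_k}\Xi^{ij}_\eta,\int_{\square_0}\Xi^{ml}_\eta\Big).
$$
The effective matrix and the covariance of the limit noise are
\begin{equation}\label{coef}
\aeff=\lim_{\eta\to0}\mE\,\Xi_\eta,\qquad \Lambda=\lim_{\eta\to0}\Lambda_\eta .
\end{equation}
We prove below that the series and both limits converge.

\subsection{Main result for coefficients with finite range of dependence}

Let $\kappa=\eps^{2-\alpha}$. By stationarity, the mean flux of $u^\eps$ is obtained from $\mE\nabla u^\eps$ by a Fourier multiplier. Its symbol has the form $\cA^\kappa(\eps^{\alpha/2}p,\eps^\alpha q)$ and is given in \eqref{symb}. By Lemma \ref{l:mean}, all derivatives of $\cA^\kappa$ are bounded uniformly in $\kappa$. The Taylor expansion
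$$
\cA^\kappa(\nu p,\nu^2q)\sim\sum_{j\ge0}\nu^jA^\kappa_j(p,q)
$$
thus defines differential operators $A_j^\kappa$ in $(x,t)$ whose matrix coefficients are constant and bounded uniformly in $\kappa$. Let $u_j^\kappa$ be the tempered distributions that vanish for $t<0$ and solve
\begin{equation}\label{hier}
\begin{aligned}
\partial_tu_0^\kappa&=\dv(A_0^\kappa\nabla u_0^\kappa)+\varphi(x)\delta_0(t),\\
\partial_tu_j^\kappa&=\dv(A_0^\kappa\nabla u_j^\kappa)+\sum_{k=1}^j\dv(A_k^\kappa\nabla u_{j-k}^\kappa),\qquad j\ge1 .
\end{aligned}
\end{equation}

\begin{thm}\label{t:1}
Assume {\bf (H)}, and let $\alpha>0$ and $d\ge1$.
\begin{itemize}
\item[\rm(i)] The limits \eqref{coef} exist, $\aeff$ is positive definite, and $A_0^\kappa\to\aeff$ as $\eps\to0$.
\item[\rm(ii)] For every $J\ge0$ and $g\in\mathcal S(\R^{d+1})$,
$$
\Big\la\mE u^\eps-\sum_{j=0}^J\eps^{j\alpha/2}u^\kappa_j,\ g\Big\ra=O\big(\eps^{(J+1)\alpha/2}\big).
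$$
\item[\rm(iii)] Let $J^0=\lfloor d/\alpha\rfloor+1$. The random distributions
$$
v^\eps=\eps^{-(d+\alpha)/2}\Big(u^\eps-\sum_{j=0}^{J^0}\eps^{j\alpha/2}u_j^\kappa\Big)
$$
converge in law, jointly on any finite family of test functions in $\mathcal S(\R^{d+1})$, to the solution of
\begin{equation}\label{spde}
\partial_tv^0=\dv(\aeff\nabla v^0)+\dv(\dot W\nabla u^0),\qquad v^0(x,0)=0.
\end{equation}
Here $\dot W$ is the matrix-valued Gaussian white noise with $\mE\,\dot W^{ij}(X)\dot W^{ml}(X')=\Lambda^{ijml}\delta_0(X-X')$. The covariances converge as well.
\end{itemize}
\end{thm}

Let $\phi^0$ be the solution of $-\partial_t\phi^0-\dv((\aeff)^t\nabla\phi^0)=g$ that vanishes at $t=+\infty$. Equation \eqref{spde} means that, for real $g$, the variable $\la v^0,g\ra$ is centered Gaussian with variance
\begin{equation}\label{limvar}
\int_{\R^{d+1}}\Lambda^{ijml}\,\partial_i\phi^0\,\partial_ju^0\,\partial_m\phi^0\,\partial_lu^0\,dX .
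\end{equation}
Repeated indices are summed.

\begin{remark}
For $\alpha=2$ we have $\kappa=1$ and $u_0^\kappa=u^0$, so (ii) is an ordinary expansion in powers of $\eps$. For $\alpha\ne2$ the coefficients depend on $\kappa$. The expansion in powers of $\kappa$ in \cite{KPP2} relies on smooth or diffusive dependence on time, and we do not claim such an expansion for measurable coefficients.
\end{remark}

\begin{remark}
The normalization is sharp. If $a=\mI-\nu b$ with a fixed bounded field $b$, then \eqref{varG} gives $\Lambda=\nu^2\int\Cov(b(Z),b(0))\,dZ+O(\nu^3)$ as $\nu\to0$. Hence $v^0\neq0$ in general.
\end{remark}

The proof runs as follows. We write $\la u^\eps,g\ra$ as a series whose $n$-th term is a polynomial of degree $n$ in the coefficients. For such a polynomial, finite range of dependence can be replaced by exact independence of boxes of side $4n^2$. The price is a power of $n$, which the geometric decay of the series absorbs. This gives a summable variance bound at the scale $\eps^{d+\alpha}$. It then suffices to study each term separately, and qualitative homogenization is enough for that.

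\subsection{Proof of Theorem \ref{t:1}}

\subsubsection*{Auxiliary operators and estimates.}

For $c=\lambda^{-3}$ we have $|\mI-a/c|^2\le1-\lambda^4$. A dilation of $x$ replaces $a(z,s)$ by $c^{-1}a(\sqrt c\,z,s)$. It preserves our assumptions, the form of \eqref{cell}, and the assertions to be proved. We therefore assume that
$$
a=\mI-b,\qquad |b|\le\rho,\qquad \tfrac12\le\rho<1 .
$$
We write $\sfb=b(0)$ and $b^\eps(X)=b(x/\eps,t/\eps^\alpha)$, and we put $\sd F=(\mE|F-\mE F|^2)^{1/2}$. The transpose of an operator $T$ is $T^t$. Fix $C_0\ge1$ such that
$$
\theta:=e^{2d/C_0^2}<\rho^{-1/2}.
$$

For a bounded function $\gamma$ of the time lag $r>0$, let $K[\gamma]$ be the Fourier multiplier with symbol
$$
p\otimes p\int_0^\infty\gamma(r)\,e^{-r(iq+p\cdot p)}\,dr ,
$$
set equal to $0$ at $p=0$. Its norm in $L^2$ is at most $\sup|\gamma|$. The operator $K=K[1]$ has symbol $K(p,q)=p\otimes p/(iq+|p|^2)$. It maps $f$ to the gradient of the causal solution of $(\partial_t-\Delta)u=-\dv f$, and $K^t$ is its time reversal. If $|\gamma|\le1$ and $\gamma$ is supported in $[0,T]$, the symbol of $K[\gamma]$ is entire. At the point $(p+ip',q+iq')$ its norm is at most
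\begin{equation}\label{strip}
(|p|^2+|p'|^2)\,e^{T(|p'|^2+|q'|)}\int_0^Te^{-r|p|^2}dr\le e^{T(2|p'|^2+|q'|)}.
\end{equation}

We measure local size by the averages
$$
A_\ell f=(w_\ell*|f|^2)^{1/2},\qquad w_\ell(X)=\frac{c_d\,\ell^{-d-2}}{\cosh(t/\ell^2)\prod_i\cosh(x_i/\ell)},\qquad\int w_\ell=1 .
$$

\begin{lmm}\label{l:w}
If $|\gamma|\le1$ and $\gamma$ is supported in $[0,T]$, then $A_\ell(K[\gamma]f)\le e^{dT/\ell^2}A_\ell f$ pointwise. The same holds for $K[\gamma]^t$.
\end{lmm}

\begin{proof}
By \eqref{strip} and Plancherel's theorem, both operators have norm at most $e^{dT/\ell^2}$ in $L^2$ with any of the weights $\exp(\pm t/\ell^2\pm x_1/\ell\pm\dots\pm x_d/\ell)$. The weight $1/w_\ell(X-\cdot)$ is a positive combination of these. Duality gives the bound for the weight $w_\ell(X-\cdot)$.
\end{proof}

The same proof works when the factor $\cosh(t/\ell^2)$ is left out of the weight.

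We use the vector-valued Calder\'on--Zygmund theorem \cite{GLY} in the following form. Put $\varrho=|x-x'|+|t-t'|^{1/2}$. Suppose that an operator is bounded in $L^m(\R^{d+1};\mathcal B)$ for a Banach space $\mathcal B$ and one $m\in(1,\infty)$, and that its kernel satisfies
\begin{equation}\label{cz}
|k|+\varrho\,|\nabla_{x,x'}k|+\varrho^2|\partial_{t,t'}k|\le C\varrho^{-d-2}.
\end{equation}
Then it is bounded for all exponents in $(1,\infty)$.

Let $T$ be a deterministic operator that is bounded in $L^2(\R^{d+1})$ and satisfies \eqref{cz}; an example is $K$. Apply the theorem, then Fubini's theorem, then the theorem again. This shows that $T$ is bounded in $L^{m_1}(\R^{d+1};L^{m_2}(\Omega))$ for $1<m_1,m_2<\infty$. It is also bounded in the norms
\begin{equation}\label{norms}
\|f\|_{\ell,m}=\|A_\ell f\|_{L^4(\R^{d+1};L^m(\Omega))},
\end{equation}
uniformly in $\ell>0$ and $m\in[4,8]$. Indeed, $A_\ell f(X)$ is the norm of $f(X+\cdot)$ in $L^2(w_\ell(Y)dY)$. On functions with values in this space, $T$ acts through the kernel $k(X+Y,X'+Y)$, regarded as a multiplication operator in $Y$. This kernel satisfies \eqref{cz}, and the $L^2$ bound holds by Fubini's theorem. The same three steps therefore apply.

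The next lemma bounds effective coefficients.

\begin{lmm}\label{l:schur}
Let $\Pi$ be an orthogonal projection in a Hilbert space. Let $M$ and $B$ be operators with $M\Pi=\Pi M=0$, $\|M\|\le\mu$ and $\mu\|B\|<1$, where $\mu>0$. Then $\|\Pi B(1-MB)^{-1}\Pi\|\le\|B\|$.
\end{lmm}

\begin{proof}
Let $e=\Pi e$ and $\Phi=e+MB\Phi$. By orthogonality,
$$
\|e\|^2\le\|\Phi\|^2\le\|e\|^2+\mu^2\big(\|B\|^2\|\Phi\|^2-\|\Pi B\Phi\|^2\big).
$$
Hence $\mu^2\|\Pi B\Phi\|^2\le\|e\|^2-(1-\mu^2\|B\|^2)\|\Phi\|^2\le\mu^2\|B\|^2\|e\|^2$.
\end{proof}

We now explain how independence is produced.

\begin{lmm}\label{l:NS}
Let $P$ be a polynomial of degree at most $n$ on $\R^N$, $N=4n^2$, with values in a normed space. Then $\|P(0)\|\le2\max\{\|P(y)\|:y\in\{0,1\}^N,\ y\ne0\}$.
\end{lmm}

\begin{proof}
By the Hahn--Banach theorem we may take $P$ real. Let $\pi(k)$ be the average of $P$ over the points of $\{0,1\}^N$ with $k$ nonzero coordinates. A monomial in $j$ distinct variables has average $\binom kj/\binom Nj$, so $\pi$ is a polynomial of degree at most $n$. Let $m=\max_{[0,N]}|\pi|$. Markov's inequality gives $|\pi'|\le2n^2m/N=m/2$. Every point of $[0,N]$ lies within distance $1$ of $\{1,\dots,N\}$. Hence $m\le\max_{1\le k\le N}|\pi(k)|+m/2$.
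\end{proof}

Given $n\ge1$, put $N=4n^2$. Let $h$ be uniform on the torus $\R^{d+1}/N\Z^{d+1}$ and independent of $a$. For $y=(y^1,\dots,y^{d+1})$ with $y^i\in\R^{\Z/N\Z}$, define the masked field
$$
b_y(Z)=b(Z)\prod_{i=1}^{d+1}\big(1-y^i_{\lfloor Z_i+h_i\rfloor}\big).
$$
It is stationary for the action $(\omega,h)\mapsto(\tau_Z\omega,h+Z)$. This action is ergodic because $\tau$ is mixing.

Call $y$ \emph{admissible} if every $y^i$ belongs to $\{0,1\}^N\setminus\{0\}$. Then $b_y$ vanishes, in each direction, on an $N$-periodic family of layers of unit width. Given $h$, these layers determine a partition into cubes of side $N$, and by {\bf h2} the restrictions of $b_y$ to the cubes are i.i.d. In the variables $X$ the cubes become boxes $Q$ with spatial side $N\eps$ and duration $N\eps^\alpha$, so that
$$
|Q|=N^{d+1}\eps^{d+\alpha}.
$$

Let $P(y)$ be a functional of $b_y$, which may also depend on $y$ deterministically. Suppose that it is a polynomial of degree at most $n$ in each $y^i$, with square integrable coefficients. Apply Lemma \ref{l:NS} to $P(y)-\mE(P(y)|h)$ once in each $y^i$. Then apply the Efron--Stein inequality \cite{BLM} given $h$. We obtain
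\begin{equation}\label{ES}
(\sd P(0))^2\le4^{d+1}\max_{y\ \rm admissible}\ \sum_Q\mE|P(y)-P'(y)|^2 .
\end{equation}
Here and below a prime means that $b_y^\eps$ has been resampled in the box $Q$.

The right-hand side of \eqref{ES} will be controlled by the following estimate. It assumes nothing about the dependence on time.

\begin{lmm}\label{l:mom}
Let $b$ be a random matrix field with $|b|\le\rho$ whose restrictions to the columns $(k+[0,1)^d)\times\R$, $k\in\Z^d$, are i.i.d. Then, for deterministic $f\in L^2\cap L^4$ and $n\ge0$,
$$
\|A_1(Kb)^nf\|_{L^4(\Omega\times\R^{d+1})}\le C(d,\rho)\,\rho^{n/4}\|f\|_{L^4}.
$$
\end{lmm}

We prove it in Section \ref{s:mom}. By time reversal it also holds for $(K^tb^t)^n$.

\subsubsection*{The variance estimate.}

For deterministic vector fields $U$ and $V$, set
$$
F_n(U,V)=\la V,b^\eps(Kb^\eps)^{n-1}U\ra,\qquad F=\sum_{n\ge1}F_n .
$$
We compare $F$ with a localized functional. Let
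$$
k_\eta(\xi,\sigma)=\frac{\xi\otimes\xi}{\eta^2+i\eta^{2-\alpha}\sigma+|\xi|^2},
$$
and let $K_\eta$ be the multiplier with symbol $k_\eta(\eps p,\eps^\alpha q)$. Define $G_n^\eta$ and $G^\eta$ in the same way as $F_n$ and $F$, with $K_\eta$ in place of $K$. Finally, put
$$
[U,V]=\|U\|_{L^4}\|V\|_{L^4}+\|U\|_{L^2}\|\widehat V\|_{L^1}.
$$

\begin{lmm}\label{l:var}
For complex-valued $U,V\in L^2$ with $[U,V]<\infty$, and with $C=C(d,\rho)$,
\begin{align}
\sd F_n(U,V)&\le C\rho^{n/5}\eps^{(d+\alpha)/2}[U,V],\label{varF}\\
\sd G^\eta_n(U,V)&\le C\rho^{n/5}\eps^{(d+\alpha)/2}[U,V].\label{varG}
\end{align}
\end{lmm}

\begin{proof}
We use \eqref{ES}. Fix $h$ and an admissible $y$, and write $b$ for $b_y^\eps$. Put $U_j=(Kb)^jU$ and $V_i=(K^tb^t)^iV$. Telescoping gives
\begin{equation}\label{tele}
F_n-F_n'=\sum_{i+j=n-1}\la V_i,(b-b')U_j'\ra ,
\end{equation}
and $b-b'$ is supported in $Q$. Since $N=4n^2$, estimate \eqref{varF} follows from
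\begin{equation}\label{key}
\sum_Q\mE\,\|V_i\|_{L^2(Q)}^2\|U'_j\|_{L^2(Q)}^2\le CN^2|Q|\,\rho^{(i+j)/2}[U,V]^2 .
\end{equation}

\emph{The case $\alpha\le2$.} For $Y\in Q$ we have $\int_Qw_{N\eps}(X-Y)\,dX\ge c/N$, because $\eps^\alpha\ge\eps^2$. Thus $\int_Q|f|^2\le CN\int_Q(A_{N\eps}f)^2$, and
$$
\sum_Q\mE\|f\|^4_{L^2(Q)}\le CN^2|Q|\,\|A_{N\eps}f\|^4_{L^4(\Omega\times\R^{d+1})}.
$$
The field $U_j'$ has the same law as $U_j$. Hence \eqref{key} follows from the Cauchy--Schwarz inequality and Lemma \ref{l:mom}, rescaled parabolically by $N\eps$.

\emph{The case $\alpha>2$.} Let $I$ be the time interval of $Q$ and $x^Q$ its spatial centre. Put
$$
\|f\|_*^2=\int_I\int_{\R^d}|f|^2\prod_i\Big(\cosh\frac{x_i-x^Q_i}{C_0N\eps}\Big)^{-1}dx\,dt .
$$
The operator $T_I=\mathbf 1_IKb\mathbf 1_I$ involves only lags up to $|I|\le(N\eps)^2$. By Lemma \ref{l:w} without the time weight, its norm for $\|\cdot\|_*$ is at most $\theta\rho\le\rho^{1/2}$. On $\R^d\times I$ we have
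$$
U_k=T_IU_{k-1}+H_k,\qquad U_k'=T_I'U'_{k-1}+H_k,
$$
where $U_{-1}=0$, $H_0=U$ and $H_k=K(\mathbf 1_{\{t<\inf I\}}bU_{k-1})$ for $k\ge1$. By causality, $H_k$ depends only on the boxes that precede $I$. Therefore
$$
\|U_j'\|_*\le\Theta_j:=\sum_{k\le j}\rho^{(j-k)/2}\|H_k\|_*,\qquad\|H_k\|_*\le\|U_k\|_*+\|U_{k-1}\|_* .
$$
In the same way $\|V_i\|_*\le\Theta_i^*$, where $\Theta_i^*$ depends only on the boxes that follow $I$. In particular $\Theta_j$ and $\Theta_i^*$ are independent. From $\|U_k\|_{L^2}\le\rho^k\|U\|_{L^2}$ we get $\sum_Q\mE\Theta_j^2\le C\rho^j\|U\|_{L^2}^2$. We claim that, for every box,
\begin{equation}\label{sup}
\mE\|V_k\|^2_{L^2(Q)}\le C|Q|\rho^{2k}\|\widehat V\|^2_{L^1}.
\end{equation}
This gives $\mE(\Theta_i^*)^2\le C|Q|\rho^i\|\widehat V\|_{L^1}^2$, and \eqref{key} follows.

To prove \eqref{sup}, consider the continuous function
$$
\Upsilon(Y)=\mathbf 1_Q(K^tb^t)^k[V(\cdot+Y)]\in L^2(\Omega\times Q).
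$$
The law of $b$ is invariant under the lattice of boxes. Summing over this lattice and integrating over one box gives $\int\|\Upsilon(Y)\|^2dY\le|Q|\rho^{2k}\|V\|_{L^2}^2$. The map $V\mapsto\Upsilon$ commutes with translations, so it is a multiplier whose symbol is bounded by $|Q|^{1/2}\rho^k$. Fourier inversion at $Y=0$ yields \eqref{sup}.

\emph{Proof of \eqref{varG}.} We return to the unmasked field. First let $\eps=\eta$, so that $K_\eta=K[e^{-r}]$. The function $\mu\mapsto\la V,b^\eps(K[e^{-\mu r}]b^\eps)^{n-1}U\ra$ is bounded and holomorphic for $\operatorname{Re}\mu>0$, and continuous up to the boundary. Moreover, $K[e^{i\nu r}]=e^{i\nu t}Ke^{-i\nu t}$. Poisson's formula gives
\begin{equation}\label{poisson}
G_n^\eta(U,V)=\int_\R F_n(e^{-i\nu t}U,e^{i\nu t}V)\frac{d\nu}{\pi(1+\nu^2)} .
\end{equation}
Modulation does not change $[U,V]$, so \eqref{varG} holds in this case.

For general $\eps$, multiply $x$ by $\eta/\eps$ and $t$ by $(\eta/\eps)^\alpha$. This reduces the problem to the case $\eps=\eta$. It multiplies $G_n^\eta$ by $(\eta/\eps)^{d+\alpha}$ and $[U,V]$ by $(\eta/\eps)^{(d+\alpha)/2}$, which gives \eqref{varG}.
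\end{proof}

The last argument, applied to a single factor, also shows that $K_\eta$ is bounded in $L^m$, $1<m<\infty$, uniformly in $\eps$ and $\eta$.

\subsubsection*{Reduction to a local functional.}

We first describe the two-scale limit. The description applies both to $b$ and to the masked fields.

Let $(\xi,\sigma)$ be the spectral variables of the unitary group $f\mapsto f\circ\tau_Z$. Let $\Pi=\mE$. By ergodicity, $\Pi$ is the spectral projection on $(\xi,\sigma)=0$. Let $\cK_\eta$ be the operator $k_\eta(\xi,\sigma)$ in $L^2(\Omega)$. As $\eta\to0$ it converges strongly to a contraction $\cK$. The symbol of $\cK$ vanishes at $\xi=0$, and for $\xi\neq0$ it equals
$$
\frac{\xi\otimes\xi}{|\xi|^2}\quad(\alpha<2),\qquad\frac{\xi\otimes\xi}{i\sigma+|\xi|^2}\quad(\alpha=2),\qquad\frac{\xi\otimes\xi}{|\xi|^2}\mathbf 1_{\{\sigma=0\}}\quad(\alpha>2).
$$
Problem \eqref{cell} amounts to $\nabla\chi_\eta=\cK_\eta\sfb(\mI+\nabla\chi_\eta)$. Hence
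\begin{equation}\label{cellsol}
\mI+\nabla\chi_\eta=(1-\cK_\eta\sfb)^{-1}\mI,\qquad\aeff=\mI-\bar b,\qquad\bar b=\Pi\sfb(1-\cK\sfb)^{-1}\Pi .
\end{equation}
Lemma \ref{l:schur} gives $|\bar b|\le\rho$, so $\aeff$ is positive definite.

The map $\mathcal I_\eps f(X,\omega)=f(X,\tau_{(x/\eps,t/\eps^\alpha)}\omega)$ is unitary in $L^2(\Omega\times\R^{d+1})$. Conjugation by it turns $b^\eps$ into $\sfb$. It turns $K$ and $K_\eta$ into the multipliers
$$
K(p+\xi/\eps,\,q+\sigma/\eps^\alpha)\qquad\text{and}\qquad k_\eta(\xi+\eps p,\,\sigma+\eps^\alpha q).
$$
These symbols are bounded and converge pointwise as $\eps\to0$. For the first one, consider separately the sets $\{\xi\ne0\}$, $\{\xi=0,\sigma\ne0\}$ and the origin. The two operators thus converge strongly to $\cK+K\Pi$ and to $\cK_\eta$, respectively. Consequently
\begin{equation}\label{twoscale}
\mathcal I_\eps^{-1}(Kb^\eps)^jU\longrightarrow\cU_j:=\big((\cK+K\Pi)\sfb\big)^jU=\sum_{k\le j}(\cK\sfb)^{j-k}\bar U_k,\qquad\bar U_k:=\Pi\,\cU_k,
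\end{equation}
in $L^2$. The last equality follows from $\cU_j=\cK\sfb\,\cU_{j-1}+\bar U_j$.

The field $\bar U_k$ is obtained from $U$ by a multiplier bounded by $\rho^k$. Define $\bar V_i$ in the same way from $V$ and the transposed operators. Summation over $j$ gives
\begin{equation}\label{bars}
\bar U:=\sum_k\bar U_k=(1-K\bar b)^{-1}U,\qquad\bar V:=\sum_i\bar V_i=(1-K^t\bar b^t)^{-1}V .
\end{equation}

\begin{lmm}\label{l:lin}
If $\widehat U\in L^{8/7}\cap L^2$ and $\widehat V\in L^1\cap L^2$, then
$$
\lim_{\eta\to0}\limsup_{\eps\to0}\ \eps^{-(d+\alpha)/2}\sd\big(F(U,V)-G^\eta(\bar U,\bar V)\big)=0 .
$$
\end{lmm}

\begin{proof}
The difference equals $\sum_nP_n$, where
$$
P_n=F_n(U,V)-\sum_{i+j+k=n,\ j\ge1}G_j^\eta(\bar U_k,\bar V_i).
$$
By the Hausdorff--Young inequality, $[\bar U_k,\bar V_i]\le C\rho^{i+k}$. Lemma \ref{l:var} then gives $\sd P_n\le Cn^2\rho^{n/5}\eps^{(d+\alpha)/2}$. It is therefore enough to treat a fixed $n$.

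Define $P_n(y)$ by using $b_y$ everywhere, including in the definition of the deterministic fields $\bar U_k$ and $\bar V_i$. This is a polynomial of degree at most $n$ in each $y^i$, so \eqref{ES} applies. Fix one of the finitely many admissible $y$, write $b$ for $b_y^\eps$, and put
$$
U_j^\eta=\sum_{k\le j}(K_\eta b)^{j-k}\bar U_k,\qquad V_i^\eta=\sum_{k\le i}(K_\eta^tb^t)^{i-k}\bar V_k .
$$
Telescoping each $G_j^\eta$ as in \eqref{tele} and regrouping, we find
$$
P_n-P_n'=\sum_{i+j=n-1}\Big(\la V_i-V_i^\eta,(b-b')U_j'\ra+\la V_i^\eta,(b-b')(U_j-U_j^\eta)'\ra\Big).
$$
Resampling preserves the law. Thus, with norms in $L^4(\Omega\times\R^{d+1})$,
\begin{equation}\label{L4}
\sum_Q\mE|P_n-P_n'|^2\le Cn|Q|\sum_{i+j=n-1}\Big(\|V_i-V_i^\eta\|^2\|U_j\|^2+\|V_i^\eta\|^2\|U_j-U_j^\eta\|^2\Big).
\end{equation}
All these fields are bounded in $L^8$, uniformly in $\eps$ and $\eta$, because $\bar U_k,\bar V_i\in L^8$ and $n$ is fixed. They are also bounded in $L^2$.

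As $\eps\to0$, the field $\mathcal I_\eps^{-1}U_j^\eta$ tends in $L^2$ to $\sum_k(\cK_\eta\sfb_y)^{j-k}\bar U_k$. This sum tends to $\cU_j$ as $\eta\to0$. By \eqref{twoscale}, $U_j-U_j^\eta$ tends to zero in $L^2$ in the iterated limit. By interpolation it does so in $L^4$. The same holds for $V_i-V_i^\eta$, and \eqref{L4} finishes the proof.
\end{proof}

\begin{lmm}\label{l:clt}
Fix $\eta$. The series defining $\Lambda_\eta$ converges absolutely. For real $U\in L^2\cap L^4$ and real $V$ with $\widehat V\in L^1\cap L^2$, the variables $\eps^{-(d+\alpha)/2}(G^\eta(U,V)-\mE G^\eta(U,V))$ converge jointly in law, and with their covariances, to a centered Gaussian family. The limit covariance for two pairs $(U,V)$ and $(\tilde U,\tilde V)$ is
$$
\int\Lambda_\eta^{ijml}\,V^iU^j\tilde V^m\tilde U^l\,dX .
$$
\end{lmm}

\begin{proof}
By \eqref{varG} and density we may take the fields in $C_0^\infty$. Constants may now depend on them and on $\eta$. We work in the variables $Z$, where $K_\eta$ has symbol $k_\eta$.

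The norm of $k_\eta(\xi+i\xi',\sigma+i\sigma')$ is at most $1$ if $2|\xi'|^2+\eta^{2-\alpha}|\sigma'|<\eta^2$. As in Lemma \ref{l:w}, $K_\eta$ is then a contraction in $L^2$ with the weight $\prod_i(\cosh c(Z_i-k_i))^{-1}$, for a small $c>0$ and every $k$. For bounded $f$, the field $(1-K_\eta b)^{-1}f$ is therefore bounded in $L^2(\square_k)$ by $C\|f\|_\infty$, uniformly in $k$ and $b$. By the resolvent identity, replacing $b$ with $b\mathbf 1_{\{|Z-k|_\infty\le R\}}$ changes this field in $L^2(\square_k)$ by at most
\begin{equation}\label{loc}
Ce^{-c'R}\|f\|_\infty .
\end{equation}

Let $U_\eps(Z)=U(\eps z,\eps^\alpha s)$, and define $V_\eps$ likewise. Then
$$
G^\eta=\eps^{d+\alpha}\sum_kY_k,\qquad Y_k=\int_{\square_k}V_\eps\cdot b(1-K_\eta b)^{-1}U_\eps ,
$$
and only $O(\eps^{-d-\alpha})$ terms are nonzero. Put $\Psi=b(\mI+\nabla\chi_\eta)$ and $\Psi_k=\int_{\square_k}\Psi$. A superscript $R\in\mathbb N$ will indicate the replacement made in \eqref{loc}. The variables $Y_k^{R+1}-Y_k^R$ are $(2R+3)$-dependent and bounded by $Ce^{-c'R}$. Hence
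$$
\eps^{(d+\alpha)/2}\sd\sum_k(Y_k-Y_k^R)\le C\sum_{R'\ge R}(R')^{(d+1)/2}e^{-c'R'} .
$$
For fixed $R$, the weighted bound gives $Y_k^R=V_\eps(k)\cdot\Psi_k^RU_\eps(k)+o(1)$, uniformly in $k$ and $\omega$. By Riemann summation, the normalized covariances of the sums $\sum_kY_k^R$ tend to the stated integral, with $\sum_k\Cov(\Psi_k^R,\Psi_0^R)$ in place of $\Lambda_\eta$. The central limit theorem for bounded arrays with a fixed range of dependence \cite{CS} applies to these sums.

By \eqref{loc}, the covariances decay exponentially in $k$, uniformly in $R$. Letting $R\to\infty$, we obtain the lemma with the tensor $\sum_k\Cov(\Psi_k,\Psi_0)$.

It remains to identify this tensor with $\Lambda_\eta$. We have $\Xi_\eta=\mI+\nabla\chi_\eta-\Psi$ and $\nabla\chi_\eta=K_\eta\Psi$. Let $Y$ be an entry of $\Psi_0$ or of $\int_{\square_0}\nabla\chi_\eta$. The functions $\Cov(\Psi(\cdot),Y)$ and $\Cov(\nabla\chi_\eta(\cdot),Y)$ belong to $L^1\cap L^2$ by \eqref{loc}, and $K_\eta$ maps the first to the second. Since $k_\eta(0)=0$, the second has integral zero. So the gradient does not contribute to $\Lambda_\eta$.
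\end{proof}

\subsubsection*{The averaged equation.}

For fixed $(p,q)$, let $M=K(p+\xi/\eps,q+\sigma/\eps^\alpha)(1-\Pi)$, acting in $L^2(\Omega)$. Put $\tilde p=\eps^{\alpha/2}p$ and $\tilde q=\eps^\alpha q$. Rescaling the lag gives
\begin{equation}\label{M}
M=(1-\Pi)\int_0^\infty\varpi\otimes\varpi\,e^{-r(i\tilde q+i\sigma+\varpi\cdot\varpi)}\,dr,\qquad\varpi=\tilde p+\kappa^{-1/2}\xi .
\end{equation}
We define
\begin{equation}\label{symb}
\cA^\kappa(\tilde p,\tilde q)=\mI-\Pi\sfb(1-M\sfb)^{-1}\Pi .
\end{equation}
By Lemma \ref{l:schur}, $|\mI-\cA^\kappa|\le\rho$ for real arguments. At $(\tilde p,\tilde q)=0$ the operator $M$ converges strongly to $\cK$ as $\eps\to0$. Thus $A_0^\kappa\to\aeff$.

\begin{lmm}\label{l:mean}
The function $\cA^\kappa$ extends holomorphically to the set $2|\operatorname{Im}\tilde p|^2+|\operatorname{Im}\tilde q|<\frac12\ln\frac1\rho$, and it is bounded there by $C(\rho)$.
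\end{lmm}

\begin{proof}
Split $M=M_1+M_2$ according to whether $r\le1$ or $r>1$ in \eqref{M}. Let $\mathcal H_{\le s}$ and $\mathcal H_{\ge s}$ be the subspaces of $L^2(\Omega)$ determined by the coefficients before and after time $s$. They are invariant under spatial shifts, hence under bounded functions of $\xi$. The factor $e^{-ir\sigma}$ shifts time by $-r$.

It follows that $\sfb$, $M_1$ and $M_2$ preserve $\mathcal H_{\le0}$, and that their adjoints preserve $\mathcal H_{\ge0}$. Moreover, $M_2$ maps $\mathcal H_{\le0}$ into the centered elements of $\mathcal H_{\le-1}$. By {\bf h2}, these are orthogonal to $\mathcal H_{\ge0}$. So every product containing $M_2$ vanishes in the expansion of $\Pi\sfb(M\sfb)^n\Pi$, and we may replace $M$ by $M_1$ in \eqref{symb}.

The operator $M_1$ is entire in $(\tilde p,\tilde q)$. By \eqref{strip}, its norm is at most $\rho^{-1/2}$ on the stated set. The Neumann series thus converges uniformly there.
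\end{proof}

\subsubsection*{End of the proof of Theorem \ref{t:1}.}

For (i), only the convergence of $\Lambda_\eta$ remains. Take real $\bar U,\bar V\in C_0^\infty$ and define $U,V$ by \eqref{bars}. They satisfy the assumptions of Lemma \ref{l:lin}. Hence
$$
\limsup_{\eps\to0}\eps^{-(d+\alpha)/2}\sd\big(G^\eta(\bar U,\bar V)-G^{\eta'}(\bar U,\bar V)\big)\to0\qquad\text{as }\eta,\eta'\to0 .
$$
By this and \eqref{varG}, the limit covariances in Lemma \ref{l:clt} satisfy the Cauchy criterion as $\eta\to0$. Choosing each field to be one fixed scalar function times a basis vector, we see that every entry of $\Lambda_\eta$ converges.

Now take
$$
U=\mathbf 1_{\{t>0\}}\nabla e^{t\Delta}\varphi,\qquad V=\nabla\phi,\qquad\phi(t)=\int_t^\infty e^{(t'-t)\Delta}g(t')\,dt' .
$$
Then $\widehat U=ip\widehat\varphi/(iq+|p|^2)$ and $\widehat V=ip\widehat g/(-iq+|p|^2)$. For $1<m\le2$ we have $\int|\widehat U|^mdq=C_m|p|^{2-m}|\widehat\varphi|^m$, so $\widehat U\in L^{8/7}\cap L^2$. Also $\widehat V\in L^1\cap L^2$, since $|iq+|p|^2|^{-1}$ is locally integrable.

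The energy estimate gives $\nabla u^\eps\in L^2(\R^{d+1})$. Equation \eqref{ori} then yields
\begin{equation}\label{repr}
\nabla u^\eps=U+Kb^\eps\nabla u^\eps,\qquad\la u^\eps,g\ra=\int\varphi(x)\phi(x,0)\,dx+F(U,V).
\end{equation}
By \eqref{cellsol} and \eqref{bars}, $\bar U=\nabla u^0$ and $\bar V=\nabla\phi^0$. Lemmas \ref{l:lin} and \ref{l:clt}, together with $\Lambda_\eta\to\Lambda$, now show that for real $g$
\begin{equation}\label{centered}
\eps^{-(d+\alpha)/2}\la u^\eps-\mE u^\eps,g\ra
\end{equation}
converges in law, and with its variance, to the centered Gaussian with variance \eqref{limvar}. Joint convergence follows by linearity in $g$.

We turn to (ii). Let $\cU$ be the Fourier transform in $X$ of $\mathcal I_\eps^{-1}\nabla u^\eps$. The first identity in \eqref{repr} gives $\cU=\Pi\,\cU+M\sfb\,\cU$. Hence $\Pi\sfb\,\cU=(\mI-\cA^\kappa)\Pi\,\cU$. Taking expectations in Duhamel's formula for $u^\eps$, we find
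$$
\widehat{\mE u^\eps}=\frac{\widehat\varphi(p)}{\mathsf d(\eps^{\alpha/2})},\qquad\mathsf d(\nu)=iq+p\cdot\cA^\kappa(\nu p,\nu^2q)\,p .
$$
For $0\le\nu\le1$ we have $|\mathsf d(\nu)|\ge(1-\rho)|iq+|p|^2|$. By Lemma \ref{l:mean}, all derivatives of $\cA^\kappa$ are bounded on $\R^{d+1}$. Therefore
$$
\big|\partial_\nu^j\big(1/\mathsf d(\nu)\big)\big|\le\frac{C_j(1+|p|+|q|)^j}{|iq+|p|^2|},
$$
and the right-hand side is integrable against $|\widehat\varphi\,\widehat g|$. Comparing powers of $\nu$ shows that the Taylor coefficients of $\widehat\varphi/\mathsf d(\nu)$ at $\nu=0$ are the Fourier transforms of the solutions of \eqref{hier}. Taylor's formula gives (ii).

Finally, $(J^0+1)\alpha>d+\alpha$. Thus (ii) and the convergence of \eqref{centered} imply (iii). \qed

\subsection{Proof of Lemma \ref{l:mom}}\label{s:mom}

We may assume $n\ge1$. Put $\rho_0=\rho^{1/2}$, so that $\theta\rho_0<1$. A number $\delta\in(0,\frac12]$ and an integer $J$ will be chosen at the end. Until then, constants depend only on $d$ and $\rho$.

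The idea is to find a range of time lags that $(Kb)^n$ uses only rarely. Below this range the operator is local, and above it the coefficients are averaged.

\medskip
\emph{Step 1. Separation of scales.} Let $\gamma_1$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\gamma_L(r)=\gamma_1(r/L^2)$. Then $K[\gamma_L]=KS_L=S_LK$, where $S_L$ is the convolution with the probability density
$$
\Sigma_L(x,t)=\gamma_L'(t)(4\pi t)^{-d/2}e^{-|x|^2/4t}.
$$
Set $L_1=1$ and $L_{i+1}=\delta^{-2}n(C_0L_i)^2$. Decompose
$$
K=K[1-\gamma_{L_1}]+\sum_{i=1}^JK^{(i)}+K[\gamma_{L_{J+1}}],\qquad K^{(i)}=K[\gamma_{L_i}-\gamma_{L_{i+1}}],
$$
and expand $(Kb)^n$ accordingly.

In a given product, let $n_i$ be the number of factors $K^{(i)}$. There is a first index $i$ with $n_i\le n/J$. We group the products by this index and by $(n_1,\dots,n_i)$. There are at most $J(n+1)^J$ groups. The sum over one group is the coefficient of $y_1^{n_1}\cdots y_i^{n_i}$ in $((K_1+K_2+K_3)b)^n$, where
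$$
K_1=K[1-\gamma_{L_1}]+\sum_{j<i}y_jK^{(j)},\qquad K_2=y_iK^{(i)},\qquad K_3=K[\gamma_{L_{i+1}}].
$$
We extract this coefficient by Cauchy's formula on the torus $|y_1|=\dots=|y_{i-1}|=1$, $|y_i|=\delta$. The cost is a factor of at most $\delta^{-n/J}$.

Fix $i$ and a point of this torus. Put $\ell=C_0L_i$, $L=L_{i+1}=\delta^{-2}n\ell^2$ and $S=S_L$. With the norms \eqref{norms}, we shall prove
\begin{equation}\label{goal}
\|((K_1+K_2+K_3)b)^nf\|_{\ell,4}\le C\rho_0^n\|f\|_{L^4}.
\end{equation}
Note that $K_2=y_iK(S_{L_i}-S)$ has norm at most $C\delta$ in all the norms \eqref{norms}.

\medskip
\emph{Step 2. The small scales.} We have $K_1=K[\gamma]$ with $|\gamma|\le1-\gamma_{L_i}$. Lemma \ref{l:w} gives $A_\ell K_1f\le\theta A_\ell f$. For complex $\zeta$ with $|\zeta|\le1/\rho_0$ we have $|\zeta b|\le\rho_0$. Hence the operators
$$
\cR=(1-\zeta K_1b)^{-1},\qquad\cR^\sharp=(1-\zeta K_1^tb^t)^{-1},\qquad B=\zeta b\cR
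$$
satisfy, pointwise,
\begin{equation}\label{point}
A_\ell\cR f+A_\ell\cR^\sharp f+A_\ell Bf\le CA_\ell f .
\end{equation}

Define a deterministic matrix $\beta(t)$ by its action on constant vectors $e$:
$$
\beta(t)e=\int_{[0,1]^d}\mE\,(w_\ell*Be)(x,t)\,dx .
$$
It is holomorphic in $\zeta$ and vanishes at $\zeta=0$. We claim that $|\beta(t)|\le\rho_0$.

Fix $t$. Consider the random fields that depend on $b$ covariantly under shifts in $\Z^d$, with the Hilbert norm $(\int_{[0,1]^d}\mE(A_\ell f)^2(x,t)\,dx)^{1/2}$. Taking the expectation and the mean over a spatial period is an orthogonal projection $\Pi_0$ onto functions of time. It commutes with $K_1$, and $K_1$ annihilates functions of time. Lemma \ref{l:schur} shows that $\Pi_0Be$ has norm at most $\rho_0|e|$. The vector $\beta(t)e$ is the mean of $\Pi_0Be$ against the probability weight that defines this norm. The claim follows.

\medskip
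\emph{Step 3. The averaged resolvent.} The operator $T=\sum_{j\ge0}(K_3\beta)^jK_3$ has norm at most $(1-\rho_0)^{-1}$ in $L^2$. After a Fourier transform in $x$, its kernel is $p\otimes p\,e^{-r\,p\cdot p}H(t,t')$, where $r=t-t'>0$ and
$$
H(t,t')=\gamma_L(t-t')+\int_{t'}^t\gamma_L(t-t'')\,\big(p\cdot\beta(t'')p\big)\,H(t'',t')\,dt'' .
$$
Gronwall's lemma gives $|H|\le e^{\rho_0r|p|^2}$ for all $p\in\mathbb C^d$. We have $\gamma_L(0)=0$, $\int\gamma_L'=1$ and $0\le\gamma_L'(r)\le C/r$. Differentiating the equation, we get
$$
|\partial_tH|\le(C/r+|p|^2)\,e^{\rho_0r|p|^2}.
$$
The equation that comes from $T=K_3+T\beta K_3$ gives the same bound for $\partial_{t'}H$.

The kernel and its derivatives $r\partial_t$, $r\partial_{t'}$ are thus entire in $p$ and bounded by
$$
C|p|^2(1+r|p|^2)\exp\big(-(1-\rho_0)r|\operatorname{Re}p|^2+2r|\operatorname{Im}p|^2\big).
$$
We invert the Fourier transform along $\operatorname{Im}p=(x-x')/4r$. This gives Gaussian bounds, which imply \eqref{cz} uniformly in $L$ and $\beta$. Therefore $T$, $(1-K_3\beta)^{-1}=1+T\beta$ and $1+\beta T$ are bounded by $C$ in the norms \eqref{norms}.

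\medskip
\emph{Step 4. Averaging at the scale $L$.} We show that
\begin{equation}\label{small}
\|S(B-\beta)Sf\|_{\ell,m}\le C\delta\|f\|_{\ell,m'}\qquad\text{if }\ m,m'\in[4,8],\quad\frac1m=\frac1{m'}+\frac1{8n}.
\end{equation}
Here $f$ may be random. For unit vectors $e$ and $\tilde e$, the kernel $\Gamma$ of $S(B-\beta)S$ is given by
$$
\tilde e\cdot\Gamma(X,Y)e=\la\tilde\psi\tilde e,(B-\beta)(\psi e)\ra,\qquad\tilde\psi=\Sigma_L(X-\cdot),\quad\psi=\Sigma_L(\cdot-Y).
$$
We have $\Sigma_L+L|\nabla\Sigma_L|+L^2|\partial_t\Sigma_L|\le Cw_L$ and $L\ge4\ell$. Hence
\begin{equation}\label{psi}
A_\ell\psi(Z)\le Cw_L(Z-Y),\qquad A_\ell\big(\psi-\psi(Z)\big)(Z)\le C\frac\ell Lw_L(Z-Y),
\end{equation}
and likewise for $\tilde\psi$. The triangle inequality also gives
\begin{equation}\label{ww}
w_L(X-Z)\,w_L(Z-Y)\le Cw_{2L}(X-Y)\,w_{2L}(X-Z).
\end{equation}

Suppose that $b$ is changed to $b'$ in the column with index $k$. Then $B-B'=(\cR^\sharp)^t\zeta(b-b')\cR'$. The integral of a product $|f_1||f_2|$ over this column is at most $C\ell^d\int_\R(A_\ell f_1\,A_\ell f_2)(k,t)\,dt$. By \eqref{point}, \eqref{psi} and \eqref{ww}, the value $\Gamma(X,Y)$ changes by at most
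$$
c_k=C\ell^d\,w_{2L}(X-Y)\int_\R w_{2L}\big(X-(k,t')\big)\,dt' .
$$
These numbers satisfy $(\sum_kc_k^2)^{1/2}\le C\ell^dL^{-d/2}w_{2L}(X-Y)$. The bounded differences inequality \cite{BLM} and the choice of $L$ give
$$
\|\Gamma-\mE\Gamma\|_{L^{8n}(\Omega)}\le C\sqrt n\,\ell^dL^{-d/2}w_{2L}(X-Y)\le C\delta\,w_{2L}(X-Y).
$$

To estimate $\mE\Gamma$, insert $1=\int w_\ell(Z-\cdot)\,dZ$ in the pairing, and freeze $\tilde\psi$ and $\psi$ at $Z$. The same three estimates yield
$$
\la\tilde\psi\tilde e,B(\psi e)\ra=\int\tilde\psi\psi\ \tilde e\cdot(w_\ell*Be)\,dZ+O\Big(\frac\ell Lw_{2L}(X-Y)\Big).
$$
The function $\mE(w_\ell*Be)-\beta e$ is bounded. It is $1$-periodic in $x$, with mean zero at each time. Its integral against $\tilde\psi\psi$ is therefore $O(L^{-1}w_{2L}(X-Y))$. Altogether,
$$
\|\Gamma(X,Y)\|_{L^{8n}(\Omega)}\le C\delta\,w_{2L}(X-Y).
$$

By Minkowski's inequality, the average $A_\ell\Gamma(X,\cdot)(Y)$ obeys the same bound. We also have $|\int\Gamma f\,dY|\le\int A_\ell\Gamma(X,\cdot)\,A_\ell f\,dY$. H\"older's inequality in $\Omega$ now gives
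$$
\|S(B-\beta)Sf(X)\|_{L^m(\Omega)}\le C\delta\,\big(w_{2L}*\|A_\ell f\|_{L^{m'}(\Omega)}\big)(X).
$$
The norm $\|\cdot\|_{\ell,m}$ is dominated by that of $L^4(\R^{d+1};L^m(\Omega))$. This proves \eqref{small}.

\medskip
\emph{Step 5. Conclusion.} Let $D=(1+T\beta)K_2B+T(B-\beta)$. For small $\zeta$ we have, in $L^2$,
$$
\big(1-\zeta(K_1+K_2+K_3)b\big)^{-1}=\cR\big(1-(K_2+K_3)B\big)^{-1}=\sum_{j\ge0}\cR D^j(1+T\beta).
$$
The operator $D$ vanishes at $\zeta=0$. So $((K_1+K_2+K_3)b)^nf$ is the coefficient of $\zeta^n$ in the finite sum $\sum_{j\le n}\cR D^j(1+T\beta)f$. This sum is holomorphic in the disc $|\zeta|<1/\rho_0$ and continuous on its closure.

On the closed disc, $D$ is bounded by $C$ in the norms \eqref{norms}. Every term of $D^2$ contains either $K_2$ or the factor
$$
T(B-\beta)T=(1+T\beta)K\,\big[S(B-\beta)S\big]\,K(1+\beta T).
$$
Hence $\|D^2f\|_{\ell,m}\le C_1\delta\|f\|_{\ell,m'}$ for the exponents in \eqref{small}, with $C_1=C_1(d,\rho)\ge1$. We choose $\delta=1/(2C_1)$.

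For $j\le n$ this estimate is used at most $n/2$ times, so the exponents stay in $[4,8]$. For deterministic $f$ we have $\|f\|_{\ell,8}\le\|f\|_{L^4}$. Consequently
$$
\|\cR D^j(1+T\beta)f\|_{\ell,4}\le C2^{-j/2}\|f\|_{L^4},\qquad j\le n .
$$
Cauchy's formula on the circle $|\zeta|=1/\rho_0$ gives \eqref{goal}.

Finally, choose $J$ so that $\delta^{-1/J}\le\rho^{-1/8}$. We have $A_1f\le\ell^{(d+2)/2}A_\ell f$ and $\ell\le Cn^{2^J}$. Summing over the groups of Step 1, we obtain
$$
\|A_1(Kb)^nf\|_{L^4(\Omega\times\R^{d+1})}\le Cn^{C}\rho^{-n/8}\rho^{n/2}\|f\|_{L^4}\le C\rho^{n/4}\|f\|_{L^4}.
$$
This proves Lemma \ref{l:mom}. \qed

\section{Rapidly decorrelating and diffusion case}\label{s:dif}

Coefficients driven by a diffusion process do not in general have a finite range of dependence in time. To include them, we replace {\bf h2} by an approximation property.
\begin{itemize}
\item[\bf c1.] For $R=1,2,4,\dots$ there are fields $a_R$ that satisfy {\bf a1} and {\bf h1} with the same $\lambda$ and $\tau$. The pair $(a_R,a_{2R})$ has range of dependence at most $2R$, and $\mE|a(0)-a_R(0)|=O(R^{-m})$ for every $m$.
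\end{itemize}
Condition {\bf (C)} stands for {\bf a1}, {\bf a2}, {\bf h1} and {\bf c1}.

The following example is a spatially random counterpart of the diffusion model of \cite{KPP2}. Let $\mathcal W$ be a space-time white noise, let $f\in\mathcal S(\R^d)$, and put
$$
a(z,s)={\rm a}(\mathcal X_s(z)),\qquad\mathcal X_s(z)=\int_{-\infty}^s\int_{\R^d}e^{s'-s}f(z-z')\,\mathcal W(dz'ds').
$$
Here $\mathcal X_s$ is a stationary Ornstein--Uhlenbeck process with values in functions of $z$, and ${\rm a}$ is any H\"older continuous function satisfying {\bf a1}. Restricting the integral to $|Z-Z'|_\infty<R/2$ gives fields $a_R$ as in {\bf c1}.

\begin{thm}\label{t:2}
All the assertions of Theorem \ref{t:1} hold under Condition {\bf (C)}, for every $\alpha>0$ and $d\ge1$.
\end{thm}

\subsection{Proof of Theorem \ref{t:2}}

Normalize as before, and write $a_R=\mI-b_R$. Square brackets will indicate which field is used. The numbers $\epsilon_R=\|b_{2R}(0)-b_R(0)\|_{L^8(\Omega)}$ decay faster than any power of $R$.

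Section \ref{s:fr} applies to a field with range $2R$ after two changes. The masks are dilated by $2R$, so that the cubes have side $2RN$. In Lemma \ref{l:mean}, the lag is cut at $2R$. Thus Theorem \ref{t:1} holds for each $a_R$. The constant in Lemma \ref{l:var} is at most $CR^{d+2}$, and $\cA^\kappa[b_R]$ is bounded in a complex strip of width $c/R$.

\medskip
\emph{Fluctuations.} We apply \eqref{ES} to $F_n[b_{2R}]-F_n[b_R]$, masking and resampling the two fields together. Subtract the two identities \eqref{tele} and argue as in \eqref{L4}. Each resulting term contains the $L^4$ norm of one of the fields
$$
U_j[b_{2R}]-U_j[b_R],\qquad(b^\eps_{2R}-b^\eps_R)U_j,
$$
or of one of their analogues for $V_i$.

The operator $K$ is bounded in $L^4(\R^{d+1};L^8(\Omega))$, so $U_j$ has norm at most $C^j\|U\|_{L^4}$ in that space. By H\"older's inequality, the second field has $L^4$ norm at most $C^j\epsilon_R\|U\|_{L^4}$. Telescoping gives a bound of the same form for the first. Together with Lemma \ref{l:var}, this yields
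$$
\sd\big(F_n[b_{2R}]-F_n[b_R]\big)\le CR^{d+2}\min\big(\rho^{n/5},C^n\epsilon_R\big)\,\eps^{(d+\alpha)/2}[U,V].
$$
For a small $\vartheta=\vartheta(d,\rho)>0$, the minimum is at most $\rho^{n/10}\epsilon_R^\vartheta$. The bound is therefore summable over $n$ and over dyadic $R$. For fixed $\eps$ we have $F[b_R]\to F[b]$ in $L^2(\Omega)$ by dominated convergence. Hence
\begin{equation}\label{stab}
\sd\big(F[b]-F[b_R]\big)\le o(1)\,\eps^{(d+\alpha)/2}[U,V]\qquad\text{as }R\to\infty,
\end{equation}
uniformly in $\eps$. By \eqref{poisson} and scaling, the same bound holds for $G^\eta$, uniformly in $\eta$ as well.

\medskip
\emph{Effective coefficients.} By the transference principle \cite{CW}, a continuous Fourier multiplier that is bounded in $L^4(\R^{d+1})$ acts boundedly in $L^4(\Omega)$ as a function of $(\xi,\sigma)$, with the same bound. This applies to $\cK_\eta$. It also applies to the operator \eqref{M} with the lag cut at $2R$. Indeed, $K[\mathbf 1_{(T,\infty)}]$ is the product of $K$, a time shift and the heat semigroup, and $L^4$ multiplier norms are invariant under dilations and translations of the symbol.

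Comparing the Neumann series term by term, we get
\begin{equation}\label{close}
\|\Xi_\eta[b_{2R}]-\Xi_\eta[b_R]\|_{L^2(\Omega)}+\sup_{\R^{d+1}}\big|\cA^\kappa[b_{2R}]-\cA^\kappa[b_R]\big|\le C\sum_n\min(\rho^n,C^n\epsilon_R)\le C\epsilon_R^\vartheta .
\end{equation}
The limits as $R\to\infty$ are $\Xi_\eta[b]$ and $\cA^\kappa[b]$, because multiplication by $b_R(0)$ converges strongly. In particular $\aeff[b_R]\to\aeff[b]$.

Fix $\eta$. Use \eqref{close} and \eqref{loc} with a range comparable to $|k|/10$. They show that the $k$-th term of the series for $\Lambda_\eta$ decays faster than any power of $|k|$, for $b$ and uniformly for all $b_R$. So $\Lambda_\eta[b]$ is well defined, and $\Lambda_\eta[b_R]\to\Lambda_\eta[b]$. By Lemma \ref{l:clt} and the version of \eqref{stab} for $G^\eta$, this convergence is uniform in $\eta$. Hence $\Lambda[b]$ exists and equals $\lim_R\Lambda[b_R]$. Theorem \ref{t:1} for $a_R$ and \eqref{stab} now give the Gaussian limit of \eqref{centered}, with convergence of the variance.

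\medskip
\emph{The mean.} By Cauchy's estimates, the derivatives of order $2j$ of $\cA^\kappa[b_{2R}]-\cA^\kappa[b_R]$ are bounded on $\R^{d+1}$ by $C_jR^{2j}$. The Landau--Kolmogorov inequality and \eqref{close} then bound the derivatives of order $j$ by $C_jR^j\epsilon_R^{\vartheta/2}$. These bounds are summable over dyadic $R$. Thus all derivatives of $\cA^\kappa[b]$ are bounded on $\R^{d+1}$, uniformly in $\kappa$.

This is the only consequence of {\bf h2} used in the proof of (ii). The positivity of $\aeff$ and the convergence $A_0^\kappa\to\aeff$ did not use {\bf h2}. Assertion (iii) follows as before. \qed

\end{document}
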